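\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random directed graphs synchronize above the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an undirected graph, the Kuramoto model of identical oscillators is a gradient flow, and the proofs that random networks synchronize rest on this fact. On a directed graph there is no energy to decrease. We show that on the random directed graph with edge probability $p\ge(1+\eps)(\log n)/n$, the model started from uniformly random phases converges to a fully synchronized state with probability tending to one. The threshold is sharp. This establishes, for random initial phases, the directed counterpart of a conjecture of Ling, Xu, and Bandeira. The proof carries the amplification argument of Abdalla, Bandeira, Kassabov, Souza, Strogatz, and Townsend from equilibria to trajectories.
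\end{abstract}

\maketitle

\section{Introduction}

A firefly adjusts its flash to the neighbors it can see, whether or not they can see it, and a chemical synapse carries signals one way only. Many networks of oscillators are directed, and they synchronize all the same. The mathematical theory of spontaneous synchronization, however, is largely confined to mutual interactions.

Let $G$ be a directed graph on a set $V$ of $n$ vertices, without loops. Write $A_{xy}=1$ if there is an edge from $y$ to $x$, in which case $y$ is an \emph{in-neighbor} of $x$, and $A_{xy}=0$ otherwise. The homogeneous Kuramoto model~\cite{Kur} on $G$ is
\begin{equation}\label{eq:model}
\frac{d\theta_x}{dt}=\sum_{y\in V}A_{xy}\sin(\theta_y-\theta_x),\qquad x\in V.
\end{equation}
A trajectory \emph{synchronizes} if all its phases converge to a common limit on the circle. Progress towards synchrony is measured by the \emph{order parameter} $z=\frac1n\sum_x e^{i\theta_x}$.

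When $A$ is symmetric, \eqref{eq:model} is a gradient flow, and almost every trajectory synchronizes if the synchronized states are the only critical points with positive semidefinite Hessian. Ling, Xu, and Bandeira~\cite{LXB} conjectured that the Erd\H os--R\'enyi graph synchronizes as soon as $p\ge(1+\eps)(\log n)/n$. Kassabov, Strogatz, and Townsend~\cite{KST} came within a logarithmic factor by means of an \emph{amplification argument}. Abdalla, Bandeira, Kassabov, Souza, Strogatz, and Townsend~\cite{ABKSST} sharpened that argument and proved the conjecture.

When $A$ is not symmetric, trajectories need not converge, and no classification of equilibria can decide their fate. Asymmetric coupling is among the open directions in the survey of D\"orfler and Bullo~\cite{DB}. The basic test case is the random directed graph $\vec G(n,p)$, in which the entries $A_{xy}$ with $x\ne y$ are independent and equal $1$ with probability $p$. We know of no earlier proof that it synchronizes from random phases, even for $p=1/2$. Our main result determines the threshold.

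\begin{theorem}\label{thm:main}
Fix $0<\eps<1$. Run \eqref{eq:model} on $\vec G(n,p)$ from independent uniform phases, chosen independently of the graph.
\begin{enumerate}
\item[(i)] If $p\ge(1+\eps)(\log n)/n$, the trajectory synchronizes with high probability. Moreover, for some $c=c(\eps)>0$, with high probability $|z(t)|\ge1-n^{-c}$ for all $t\ge1.02(\log n)/(np)$.
\item[(ii)] If $p\le(1-\eps)(\log n)/n$, with high probability the trajectory does not synchronize.
\end{enumerate}
\end{theorem}

Here ``with high probability'' means with probability tending to one as $n\to\infty$. By Markov's inequality, part (i) says that for a typical graph the basin of synchrony has normalized volume $1-o(1)$. This is the property called asymptotically global synchrony in~\cite{ABKSST}. We do not prove that the complement of the basin has measure zero.

\subsection{Proof overview}

The argument of~\cite{ABKSST} has three parts. Stability shows that most phases are close together. Amplification shows that the set of vertices beyond a given angle grows by a fixed factor whenever the angle is lowered a little, so that no vertex can be far away. The half-circle lemma then finishes the proof. We keep this plan, but each part must now be proved along a trajectory. This requires three tools.

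\begin{enumerate}
\item[(i)] \emph{A dynamic amplification argument} (Section~\ref{sec:amp}). Some oscillators may linger opposite the main cluster for an arbitrarily long time, and they keep disturbing the others. We show that the level sets of the others decay geometrically at all times. The sharp step in~\cite{ABKSST} cancels the two directions of an edge against each other, which is impossible here. We use a one-sided kernel inequality instead.
\item[(ii)] \emph{A comparison of trajectories in varying norms} (Section~\ref{sec:escape}). The order parameter starts at size $n^{-1/2}$ and grows at rate $np/2$. Near the threshold, rare vertices feel forces strong enough to magnify perturbations faster than that. An exponential moment of the forces is enough to show that these vertices do not interfere.
\item[(iii)] \emph{A bound on the influence of one vertex} (Lemma~\ref{lem:influence}). It holds simultaneously for every signal the vertex might send, and for the whole time needed to leave incoherence. It lets us treat the in-neighbors of a vertex as a fresh random sample.
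\end{enumerate}

\subsection{Notation}

We write $\ell=\log n$. For $f\colon V\to\mathbb C$, let $\av f=\frac1n\sum_xf_x$ and $\|f\|_q=\av{|f|^q}^{1/q}$. Products of such functions are pointwise. Given a degree parameter $d$, which is $np$ for $\vec G(n,p)$, put
\[
P=A/d,\qquad \Delta=P-J/n,\qquad \rho=P\one,
\]
where $J$ is the all-ones matrix. From now on \emph{time is multiplied by $d$}, so that $P$ replaces $A$ in \eqref{eq:model}. For a state $\theta$, put
\[
\sigma=e^{i\theta},\qquad h=P\sigma,\qquad z=\av\sigma=|z|e^{i\psi},\qquad U=1-|z|^2=\|\sigma-z\|_2^2 .
\]
We call $h_x$ the \emph{field} at $x$. The relative phases are $u_x=\theta_x-\psi\in(-\pi,\pi]$, and $\cC_\beta=\{x:|u_x|>\beta\}$.

\subsection{Main results: directed expanders}

\begin{definition}
A directed graph is an $(n,d,\alpha,c_0)$-expander if $\Delta$ has operator norm at most $\alpha$, the row sums of $P$ lie in $[c_0,3]$, and the column sums of $P$ are at most $3$.
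\end{definition}

Throughout, $C_*>0$ and $0<c_0\le1$ are fixed, $n$ is large, and
\[
\alpha=C_*/\sqrt\ell,\qquad \beta=c_0/1000 .
\]
The amplification argument gives the following deterministic statement.

\begin{theorem}\label{thm:amp}
Fix $c,K_1>0$, and let $G$ be an $(n,d,\alpha,c_0)$-expander with $n$ large. Call a state \emph{ordered} if $U\le n^{-c}$ and every vertex has at most $K_1d/\ell$ in-neighbors in $\cC_\beta$. A trajectory that visits an ordered state satisfies $U\le n^{-c/2}$ from then on. Outside a null set of initial states, every such trajectory synchronizes.
\end{theorem}

\subsection{Related work}

For undirected graphs, Jain, Mizgerd, and Sawhney~\cite{JMS} extended~\cite{ABKSST} to the hitting time of connectivity, and McRae~\cite{McR} gave a proof through the normalized Laplacian. More recently, Lepsveridze and Zhang~\cite{LZ} lowered the minimum degree that forces synchronization, and Carvallo, Groisman, and Mitsche~\cite{CGM} showed that random cubic graphs are not globally synchronizing. All these works study the energy landscape.

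On a strongly connected directed graph, phases that start in an open half-circle synchronize~\cite{LFM}, while directed rings carry stable rotating waves~\cite{RA}. Restrepo, Ott, and Hunt~\cite{ROH} studied large directed networks by mean-field approximation and simulation. Rigorous mean-field limits on random graphs hold for bounded times, or for small multiples of $\log n$~\cite{DGL,Med}. For uniform initial phases the limit stays incoherent forever, so these results do not detect synchronization.

Several of our techniques have classical sources. Differentiating a norm in its exponent goes back to Gross~\cite{Gro}, and the two parts of Lemma~\ref{lem:norm} are in the spirit of the estimates of Yudovich~\cite{Yud} and of Bahouri and Chemin~\cite{BC} for non-Lipschitz flows. Leave-one-out arguments were used for phase synchronization by Zhong and Boumal~\cite{ZB}. The M\"obius structure used in Lemma~\ref{lem:growth} is explained in~\cite{MMS}. Invariant cones are standard in hyperbolic dynamics.

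\subsection{Outline}

Section~\ref{sec:prelim} collects estimates for the flow on an expander. Section~\ref{sec:amp} proves Theorem~\ref{thm:amp}. Section~\ref{sec:escape} studies the incoherent regime, and Section~\ref{sec:random} proves Theorem~\ref{thm:main}. In Sections~\ref{sec:prelim}--\ref{sec:escape}, $G$ is any $(n,d,\alpha,c_0)$-expander.

\section{Preliminaries for the Kuramoto model on a directed graph}\label{sec:prelim}

The equations of motion read
\begin{equation}\label{eq:motion}
\dot\theta=\Im(h\bar\sigma),\qquad \dot\sigma=\tfrac12(h-\bar h\sigma^2),\qquad h=z+\Delta\sigma ,
\end{equation}
and $|\dot\theta_x|\le|h_x|\le3$. Since $|\sigma_x-z|\ge\beta/2$ on $\cC_\beta$, we have
\begin{equation}\label{eq:cheb}
|\cC_\beta|\le4nU/\beta^2 .
\end{equation}

\begin{lemma}\label{lem:mixing}
The matrices $\Delta$ and $\Delta^\top$ have operator norm $o(1)$ for $\|\cdot\|_q$, uniformly in $1.01\le q\le101$. In particular, $\|h\|_{101}\le|z|+o(1)$. For $f,g\ge0$,
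\begin{equation}\label{eq:mixing}
\av{f\,Pg}\le\av f\av g+\alpha\|f\|_2\|g\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Both matrices have norm at most $4$ for $q=1,\infty$ and at most $\alpha$ for $q=2$, so the first claim follows from the Riesz--Thorin theorem. For \eqref{eq:mixing}, write $Pg=\av g+\Delta g$.
\end{proof}

\begin{lemma}\label{lem:order}
We have $\dot U\le\alpha^2/2$ and $\av{|\dot\theta|}\le6\sqrt U$. If $U\le1/2$, then $|\dot\psi|\le9\sqrt U$.
\end{lemma}
\begin{proof}
Let $a=\Im(z\bar\sigma)$. Then $|\dot\theta-a|\le|\Delta\sigma|$, so
\[
\dot U=-2\av{a\dot\theta}\le\av{-2a^2+2|a||\Delta\sigma|}\le\tfrac12\|\Delta\sigma\|_2^2\le\alpha^2/2 .
\]
Next, $|\dot\theta|\le|h-\rho\sigma|\le P|\sigma-z|+\rho|\sigma-z|$, which gives the second bound. The third follows from $|\dot\psi|\le|\dot z|/|z|$.
\end{proof}

The next lemma says that the spread of the phases contracts, up to the contribution of an exceptional set.

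\begin{lemma}\label{lem:l2}
Let $S\subseteq V$ and $s=|S|/n$. Suppose that on $[0,t]$ we have $U\le1/2$ and $|u_x|\le\pi/2$ for all $x\notin S$. Then $U(t)\le e^{-c_0t/5}U(0)+70s/c_0$.
\end{lemma}
\begin{proof}
Let $Q=\av{\one_{S^c}|\sigma-z|^2}$, so that $Q\le U\le Q+4s$. With $a$ as above, $\dot\theta=\rho a+\Im(r\bar\sigma)$, where $r=P(\sigma-z)=\Delta(\sigma-z)$ satisfies $\|r\|_2^2\le\alpha^2U$. Since $|\av{\one_{S^c}(\sigma-z)}|\le2s$ and $|\dot z|\le3$,
\[
\dot Q\le-2\av{\one_{S^c}a\dot\theta}+12s\le-c_0\av{\one_{S^c}a^2}+\alpha^2U/c_0+12s .
\]
Moreover $U\le\|\sigma-e^{i\psi}\|_2^2\le2\av{\one_{S^c}\sin^2u}+4s$ and $a^2\ge\frac12\sin^2u$. Hence $\av{\one_{S^c}a^2}\ge U/4-s$, and $\dot Q\le-c_0Q/5+13s$. Integrating proves the lemma.
\end{proof}

Call a state \emph{aligned} if $9\sqrt U\le\beta c_0$ and $|h_x-\rho_xe^{i\psi}|\le3\beta\rho_x$ for all $x$. Call a vertex \emph{antipodal} if $|u_x|\ge\pi-6\beta$.

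\begin{lemma}\label{lem:aligned}
While the state is aligned, a vertex with $|u_x|\le6\beta$ keeps this property, and a vertex that is not antipodal acquires it within time $\pi/(\beta c_0)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, $|\dot u_x+\rho_x\sin u_x|\le4\beta\rho_x$. If $6\beta\le|u_x|\le\pi-6\beta$, then $|\sin u_x|\ge5\beta$, so $|u_x|$ decreases at speed at least $\beta c_0$.
\end{proof}

\section{The amplification argument}\label{sec:amp}

In this section we prove Theorem~\ref{thm:amp}. Start from an ordered state and let $S$ be the set $\cC_\beta$ at time zero. The vertices of $S$ can push any other vertex at speed $K_1/\ell$ for an unlimited time, so a maximum principle does not keep the others together. Expansion does. A vertex can resist the pull of the main cluster only if its in-neighbors lie almost as far out as it does, and these form a much larger set. We perform all the resulting amplification steps at once, by giving the vertices exponential weights.

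\begin{lemma}[Kernel inequality]\label{lem:kernel}
If $|s|\le1$, $\Lambda>0$ and $M\ge1$, then $\Lambda\sin s\le Me^{\Lambda s}-\frac12\log M$.
\end{lemma}
\begin{proof}
The inequality $\log X\le X$ gives $\Lambda s\le Me^{\Lambda s}-\log M$. Now use $\sin s\le s$ for $s\ge0$ and $\sin s\le s/2$ for $s\le0$.
\end{proof}

\begin{proposition}[Amplification]\label{prop:amp}
Let $\Lambda=\ell\sqrt{\log\ell}$. At all times, $U\le n^{-c/2}$ and
\begin{equation}\label{eq:levels}
|\cC_{\beta+r}\setminus S|\le(4n/\alpha)\,e^{-2\Lambda r}\qquad\text{for every }r\ge0 .
\end{equation}
In particular, $|u_x|\le\beta+o(1)$ for all $x\notin S$.
\end{proposition}
\begin{proof}
Work up to the first time at which $U=n^{-c/2}$, or $|u_x|=2\beta$ for some $x\notin S$. Until then, \eqref{eq:cheb} and Lemma~\ref{lem:l2} give $U=O(n^{-c})$. Hence $|\dot\psi|\le1/\ell$ and $|\cC_\beta|\le\alpha n$. For $x\notin S$,
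\[
\dot u_x\le\sum_{y\notin S}P_{xy}\sin(u_y-u_x)+\frac{K_1+1}\ell,\qquad\sum_{y\notin S}P_{xy}\ge\frac{c_0}2 .
\]
Put $f=\one_{S^c}e^{\Lambda u}$ and $\Phi=\av{f^2}$. Lemma~\ref{lem:kernel} with $M=1/\alpha$ yields
\[
\tfrac12\dot\Phi=\Lambda\av{f^2\dot u}\le\frac{\av{f\,Pf}}\alpha-\frac{c_0}4\log\Big(\frac1\alpha\Big)\Phi+(K_1+1)\sqrt{\log\ell}\;\Phi .
\]
Splitting according to $\cC_\beta$ gives $\av f\le e^{\Lambda\beta}+\sqrt{\alpha\Phi}$. By \eqref{eq:mixing}, $\av{f\,Pf}\le2e^{2\Lambda\beta}+3\alpha\Phi$. Since $\log(1/\alpha)\sim\frac12\log\ell$, for large $n$ we obtain
\[
\tfrac12\dot\Phi\le2e^{2\Lambda\beta}/\alpha-\Phi .
\]
Initially $\Phi\le e^{2\Lambda\beta}$, so $\Phi\le2e^{2\Lambda\beta}/\alpha$ throughout. The same bound holds with $-u$ in place of $u$, and \eqref{eq:levels} follows from Markov's inequality. Its right side is less than $1$ for some $r=O(1/\sqrt{\log\ell})$. Thus neither stopping condition is ever met.
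\end{proof}

It remains to dislodge the antipodal vertices.

\begin{lemma}\label{lem:null}
Let $S'\ne\varnothing$ satisfy $|S'|\le n^{1-c/2}$ and $P\one_{S'}\le K_1/\ell$. Let $Z(S')$ be the set of states from which, at all later times, $U\le1/2$, the vertices of $S'$ are antipodal, and all other vertices have $|u_x|\le6\beta$. Then $Z(S')$ is a null set.
\end{lemma}
\begin{proof}
Fix $x_0\in S'$. The set $Z(S')$ is closed. By Fubini's theorem, it suffices to show that it does not contain two distinct states $\theta,\theta'$ that differ only at $x_0$, by at most $\beta$.

Suppose it does, and let $v=\theta'-\theta$, lifted continuously in time. As long as $|\psi'-\psi|\le\beta$, we have $\|v\|_\infty\le13\beta$ and
\[
\dot v_x=\sum_yP_{xy}k_{xy}(v_y-v_x),\qquad k_{xy}=\int_0^1\cos\big(\theta_y-\theta_x+s(v_y-v_x)\big)\,ds .
\]
Here $k_{xy}$ is within $(38\beta)^2/2\le\beta$ of $-1$ if exactly one of $x,y$ lies in $S'$, and within $\beta$ of $1$ otherwise. Hence $\sum_yP_{xy}k_{xy}$ is at most $-c_0/2$ for $x\in S'$, and at least $\rho_x-3\beta-o(1)$ for $x\notin S'$.

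Put $f=|v|\one_{S'}$, $g=|v|\one_{V\setminus S'}$, $X=\|f\|_2$ and $Y=\|g\|_2$. Then $\av f=o(1)X$. Also $\|\rho-1\|_2\le\alpha$, so $\av{1/\rho}\le1+\alpha/c_0$, and Cauchy--Schwarz gives $\av g^2\le(1+o(1))\av{\rho g^2}$. Using $|k_{xy}|\le1$ and \eqref{eq:mixing}, we find
\[
\dot X\ge\tfrac12c_0X-o(1)(X+Y),\qquad \dot Y\le4\beta Y+o(1)X .
\]
Initially $Y=0<X$. Thus $Y\le X$ persists and $X$ grows exponentially. On the other hand, $X\le13\beta\sqrt{|S'|/n}=o(1)$. This gives $|z'-z|\le X+Y=o(1)$, so the condition $|\psi'-\psi|\le\beta$ never fails. Hence $X$ is bounded for all time, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
By Proposition~\ref{prop:amp}, from the ordered state onwards $U\le n^{-c/2}$ and
\[
|h_x-\rho_xe^{i\psi}|\le2\beta\rho_x+2K_1/\ell\le3\beta\rho_x .
\]
The state is therefore aligned forever. By Lemma~\ref{lem:aligned}, some set $S'\subseteq S$ stays antipodal, and all other vertices eventually satisfy $|u_x|\le6\beta$.

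If $S'\ne\varnothing$, the trajectory lies in $Z(S')$ at all large integer times. The flow maps are diffeomorphisms, so by Lemma~\ref{lem:null} this happens only for a null set of initial states. If $S'=\varnothing$, then $U$ decays exponentially by Lemma~\ref{lem:l2}. By Lemma~\ref{lem:order} the phases converge, and their limits agree.
\end{proof}

\section{Leaving the incoherent state}\label{sec:escape}

Fix $0<\eta\le10^{-4}$, and set
\[
K=2000,\qquad\delta=\eta/(10K),\qquad T=1.01\,\ell .
\]
Let $W(t)$ be the Wasserstein distance $W_1$ between the empirical distribution of the phases and the uniform distribution on the circle. Thus the average of a $1$-Lipschitz function over the phases is within $W(t)$ of its mean.

\begin{definition}
A trajectory is \emph{incoherent up to time $t$} if, throughout $[0,t]$,
\begin{equation}\label{eq:incoherent}
|z|\le\delta,\qquad W\le\eta,\qquad\av{e^{\ell|h|}}\le n^{0.268}.
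\end{equation}
Let $\tau$ be the largest such $t\le T$, with $\tau=0$ if there is none. Put $t_*=\tau+\ell/1000$.
\end{definition}

The differential inequalities below hold in integrated form with continuous right sides. We may therefore use them at the first time a quantity meets a barrier.

\begin{lemma}\label{lem:norm}
Suppose that \eqref{eq:incoherent} holds, and that $g(t)\colon V\to[0,2]$ satisfies $\dot g\le|h|g+F$ with $F\ge0$. Let $N=\|g\|_q>0$, where $q=q(t)>1$.
\begin{enumerate}
\item[(i)] If $q=1.01$ and $N=n^{-\kappa}$, then $\dot N\le(0.268+1.01\kappa+o(1))N+\|F\|_q$.
\item[(ii)] If $\frac d{dt}(1/q)=1/\ell$, then $\dot N\le0.268N+\|F\|_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=g^q/N^q$, so that $\av f=1$. Differentiating and applying H\"older's inequality gives
\[
\frac{\dot N}N\le-\av{f\log f}\frac d{dt}\Big(\frac1q\Big)+\av{f|h|}+\frac{\|F\|_q}N .
\]
The entropy inequality $\av{f\phi}\le\av{f\log f}+\log\av{e^\phi}$, with $\phi=\ell|h|$, gives $\av{f|h|}\le\av{f\log f}/\ell+0.268$. In case (ii) the entropy terms cancel. In case (i), use $\av{f\log f}\le\log\max f\le q\log(2/N)$.
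\end{proof}

\subsection{Comparing two trajectories}

For two trajectories $\sigma,\sigma'$, write $v=\sigma'-\sigma$ and $w=\av v=z'-z$. Then
\begin{equation}\label{eq:diff}
\frac d{dt}|v|\le|\dot\theta'-\dot\theta|\le|h||v|+|\Im(\bar\sigma'\,Pv)| .
\end{equation}

\begin{lemma}\label{lem:two}
Suppose that $\sigma$ and $\sigma'$ are both incoherent up to time $t\le T$.
\begin{enumerate}
\item[(i)] If their initial states differ at no more than $\sqrt{2n\ell}$ vertices, then $\|v(t)\|_1\le\eta/5$.
\item[(ii)] If $\|v(0)\|_\infty\le K|w(0)|$ and $|w(0)|\ge n^{-0.502}$, then $t<T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\|v\|_q=n^{-\kappa}$ with $1.01\le q\le10$. By \eqref{eq:motion},
\[
2\dot v=Pv-\overline{Pv}\,\sigma'^2-\bar h(\sigma+\sigma')v .
\]
Average this identity, using $Pv=w+\Delta v$, $|\av{\sigma'^2}|\le2\eta$ and Lemma~\ref{lem:mixing}. The result is $|\dot w-w/2|\le\eta|w|+2\delta N$. Therefore
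\begin{equation}\label{eq:wrate}
0.4998\le\frac d{dt}\log|w|\le0.5002\qquad\text{whenever }N\le K|w| .
\end{equation}
Since $\|Pv\|_q\le|w|+o(1)N$, Lemma~\ref{lem:norm} and \eqref{eq:diff} show that whenever $N\ge K|w|$,
\begin{equation}\label{eq:Nrate}
\frac d{dt}\log N\le\begin{cases}0.269+1.01\kappa&\text{if }q=1.01,\\0.269&\text{if }\frac d{dt}(1/q)=1/\ell .\end{cases}
\end{equation}

(i) Take $q=1.01$. Let $B=n^{-b}$, where $b(0)=0.495$ and $\ell\dot b=-(0.27+1.01b)$. Then $\dot B/B=0.27+1.01b$, and
\[
0.27+1.01\,b(T)=0.76995\,e^{-1.0201}>0.2776 ,
\]
so $b>0.007$ on $[0,T]$. Initially $N\le2(2\ell/n)^{1/2.02}$, so $\max\{N,K|w|\}<B$. If this inequality lasts until time $t$, we are done.

Otherwise, let $t_0$ be the first time of equality. By \eqref{eq:Nrate}, $N$ cannot be the quantity that meets $B$. So $K|w|=B>N$ at $t_0$, and \eqref{eq:wrate} forces $0.27+1.01b(t_0)\le0.5002$. We claim that $N\le K|w|$ from then on. While this holds, $|w|$ increases. So at any time with $N=K|w|$ we have $\kappa\le b(t_0)$, and $\log N$ grows at rate at most $0.4992$, more slowly than $\log|w|$. This proves the claim. Hence $\|v(t)\|_1\le K|w(t)|\le2K\delta=\eta/5$.

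(ii) Suppose $t=T$, and take $1/q(s)=\min\{0.1+s/\ell,\,1/1.01\}$. Initially $N\le K|w|$. By \eqref{eq:wrate} and \eqref{eq:Nrate}, this persists while $q>1.01$, which includes $[0,0.89\ell]$. At that point $|w|\ge n^{-0.502+0.89\cdot0.4998}\ge n^{-0.06}$. Afterwards $|w|$ keeps increasing, so $\kappa\le0.06$ whenever $N=K|w|$, and the inequality persists again. Thus $|w(T)|\ge n^{-0.502+1.01\cdot0.4998}>2$, which is impossible.
\end{proof}

We use the following concentration inequality of Marton~\cite{Mar}. In a product of $n$ probability spaces, any two sets of measure at least $a$ contain points that differ in at most $\sqrt{2n\log(1/a)}$ coordinates.

\begin{proposition}\label{prop:escape}
With high probability over uniform initial phases, $\tau<T$, and $W(t)\le\eta/2$ for every $t\le T$ up to which the trajectory is incoherent.
\end{proposition}
\begin{proof}
Let $\Theta_b$ be the time-$b$ map of $\dot\theta=-\sin\theta$, applied to each coordinate, where $0\le b\le b_0=n^{-0.5005}$. Suppose that the trajectories from $\Theta_b\theta$ and $\Theta_{b'}\theta$ are both incoherent up to time $T$, with $b<b'$. Then $\|v(0)\|_\infty\le b'-b$, and
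\[
\Re w(0)=\int_b^{b'}\av{\sin^2\Theta_s\theta}\,ds\ge(b'-b)/3 ,
\]
because $W(0)\le\eta$. Lemma~\ref{lem:two}(ii) gives $b'-b\le n^{-0.501}$. So for each $\theta$, at most a fraction $n^{-0.0005}$ of the values of $b$ lead to $\tau=T$.

For uniform $\theta$, the coordinates of $\Theta_b\theta$ are independent with density $1+O(b)$ relative to the uniform law. The $\chi^2$-divergence of $\Theta_b\theta$ from $\theta$ is then $O(nb^2)$, and the total variation distance is $O(\sqrt n\,b_0)$. Averaging over $b$ gives $\mathbb P(\tau=T)=O(n^{-0.0005})$.

For the second claim, take a grid of mesh $\eta/100$ in $[0,T]$ that contains $0$, and a finite $(\eta/100)$-net of the probability measures on the circle. For a grid time $t$ and a measure $\nu$ in the net, let $\mathcal B$ be the set of initial states that are incoherent up to $t$ and whose empirical distribution at time $t$ is within $\eta/100$ of $\nu$. There are $O(\ell)$ such sets, so with high probability we avoid those of measure less than $1/n$.

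Suppose $\mathcal B$ has measure at least $1/n$. So does its image under any global rotation, and rotations preserve \eqref{eq:incoherent}. By Marton's inequality and Lemma~\ref{lem:two}(i), $\nu$ is within $\frac\pi2\cdot\frac\eta5+\frac{2\eta}{100}\le0.34\eta$ of each of its rotations. Their average is the uniform distribution, so $W(t)\le0.35\eta$ on $\mathcal B$. Finally, $W$ is $3$-Lipschitz in time.
\end{proof}

\subsection{The influence of one vertex}

Fix a vertex $x$. For a continuous path $\xi$ on the unit circle, let $\sigma^\xi$ be the solution obtained by prescribing $\sigma^\xi_x=\xi$, with the other vertices following \eqref{eq:motion} from their given initial phases. We write $\sigma^1$ for the solution with $\xi\equiv1$. The true trajectory is the one with $\xi=\sigma_x$. Set $D^x_x=2$ and, for $y\ne x$,
\[
D^x_y(t)=\sup_{s\le t}\ \sup_{\xi,\xi'}\big|\sigma^\xi_y(s)-\sigma^{\xi'}_y(s)\big| .
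\]
Then $|\sigma-\sigma^1|\le D^x$. The point of this definition is that \emph{$\sigma^1$ and $D^x$ depend neither on row $x$ of $A$ nor on $\theta_x(0)$.}

\begin{lemma}\label{lem:influence}
For every initial state and every $x$, we have $\av{D^x(t_*)}\le n^{-0.03}$.
\end{lemma}
\begin{proof}
Let $g_x=2$ and $g_y(t)=\sup_{s\le t}\sup_\xi|\sigma^\xi_y(s)-\sigma_y(s)|$ for $y\ne x$, so that $D^x\le2g$. Write $v=\sigma^\xi-\sigma$. Then $v_k=\pm i|v_k|e^{i\phi}$, where $e^{i\phi}$ is the midpoint of the shorter arc from $\sigma_k$ to $\sigma_k^\xi$. It follows that
\[
\big|\Im\big(v_k\overline{\sigma^\xi_y}\big)\big|\le|v_k|\min\big\{1,\ |\cos(\theta_k-\theta_y)|+|v_k|+|v_y|\big\}.
\]
By \eqref{eq:diff}, $\dot g\le|h|g+F$, where
\[
F_y=\sum_kP_{yk}\,g_k\min\big\{1,\ |\cos(\theta_k-\theta_y)|+g_k+g_y\big\}.
\]
Let $m=\av g$ and $N=\|g\|_{1.01}$, and suppose for now that \eqref{eq:incoherent} holds. We have $\|F\|_{1.01}\le\|Pg\|_{1.01}\le m+o(1)N$. So Lemma~\ref{lem:norm} gives
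\begin{equation}\label{eq:maj1}
\dot N\le(0.269+1.01\kappa)N\qquad\text{whenever }N=n^{-\kappa}\ge Km .
\end{equation}

To bound $\dot m$, expand $|\cos s|=\sum_ja_je^{ijs}$, where $\sum_j|a_j|<\infty$. Then
\[
\sum_yP_{yk}|\cos(\theta_k-\theta_y)|=\frac1n\sum_y|\cos(\theta_k-\theta_y)|+\sum_ja_je^{ij\theta_k}\big(\Delta^\top e^{-ij\theta}\big)_k .
\]
The first term is at most $2/\pi+\eta$. As a function of $k$, the second has $\|\cdot\|_{101}$-norm $o(1)$ by Lemma~\ref{lem:mixing}. We also have $\av{|h|g}\le(\delta+o(1))N$ and $\av{P(g^2)}+\av{g\,Pg}\le6\av{g^2}\le12N^{1.01}$. Therefore
\begin{equation}\label{eq:maj2}
\dot m\le(2/\pi+\eta)m+(2\delta+12N^{0.01})N .
\end{equation}

Let $B=n^{-b}$, where $b(0)=0.99$ and $\ell\dot b=-(0.64+0.65b)$. Then
\[
0.64+0.65\,b(T)=1.2835\,e^{-0.6565}>0.6656 ,
\]
so $b>0.039$ on $[0,T]$. Initially $N=2n^{-1/1.01}$ and $m=2/n$, so $\max\{N,Km\}<B$. If $N=B\ge Km$, then \eqref{eq:maj1} gives $\dot N<\dot B$. If $Km=B\ge N$, then \eqref{eq:maj2} gives $\dot m<0.64m$, so $K\dot m<\dot B$. Hence the barrier is not reached, and $m(\tau)\le n^{-0.039}$.

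After time $\tau$ we use the crude bound $\dot m\le6m$, which gives $m(t_*)\le n^{-0.033}$.
\end{proof}

\section{Application: random directed graphs}\label{sec:random}

Let $G=\vec G(n,p)$ with $d=np\ge(1+\eps)\ell$, and take uniform initial phases.

\begin{lemma}\label{lem:expansion}
There are $C_*$ and $c_0=c_0(\eps)$ such that $G$ is an $(n,d,\alpha,c_0)$-expander with high probability.
\end{lemma}
\begin{proof}
By Chernoff's bound, a given in-degree or out-degree exceeds $3d$ with probability at most $e^{-(3\log3-2)d}\le n^{-1.2}$. For small $c_0$, it is below $c_0d$ with probability at most $n^{-1-\eps/2}$.

Lei and Rinaldo~\cite[Theorem 5.2]{LR} prove the following. If an undirected graph on $m$ vertices has independent edges of probability at most $d'/m$, and $d'\ge\log m$, then with high probability its adjacency matrix is within $C\sqrt{d'}$ of its mean in operator norm, for an absolute constant $C$. Apply this to the bipartite graph with biadjacency matrix $A$, and note that $\mathbb EA=p(J-I)$.
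\end{proof}

We choose $\eta$ small in terms of $c_0$ and $C_*$, and put $\gamma=\eta^{1/4}$, so that in particular $3\gamma\le1/1000$. Constants denoted by $C$ may depend on $c_0$ and $C_*$, but not on $\eta$. Let $\cG$ be the event that $G$ is an expander, $|z(0)|<\delta$ and $W(0)<\eta$. It holds with high probability.

\subsection{Concentration of the fields}

Let $I_0(\lambda)=\frac1{2\pi}\int_0^{2\pi}e^{\lambda\cos s}\,ds$. We have $I_0(1)<1.2661$, and $I_0(\lambda)\le1+\lambda^2/3$ for $0\le\lambda\le1$.

\begin{lemma}\label{lem:fields}
Fix $0<\lambda\le1$. Uniformly in $x$ and $t\le T$,
\[
\mathbb E\big[e^{\lambda\ell|h_x(t)|};\ \cG,\ t\le\tau\big]\le n^{I_0(\lambda)-1+6\lambda\eta+o(1)} .
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event that $\av{D^x(t)}\le n^{-0.03}$ and that the phases $\theta^1$ of $\sigma^1(t)$ are within $2\eta$ of uniform in $W_1$. It is independent of row $x$. By Lemma~\ref{lem:influence}, it contains $\cG\cap\{t\le\tau\}$.

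On $\cG$, for one of $\lceil\ell\rceil$ equally spaced angles $\phi$,
\[
|h_x|\le\sum_yP_{xy}b_y+O(1/\ell),\qquad b_y=\cos(\theta^1_y-\phi)+D^x_y .
\]
Condition on everything except row $x$. Since $\ell\le d$, convexity gives $e^{s\ell/d}-1\le\frac\ell d(e^s-1)$ for all real $s$. Hence
\[
\mathbb E\exp\Big(\lambda\ell\sum_yP_{xy}b_y\Big)\le\exp\Big(\frac dn\sum_{y\ne x}\big(e^{\lambda b_y\ell/d}-1\big)\Big)\le\exp\Big(\frac\ell n\sum_{y\ne x}\big(e^{\lambda b_y}-1\big)\Big).
\]
The function $e^{\lambda\cos}$ is $3\lambda$-Lipschitz. So on $\mathcal E$ the last exponent is at most $\ell\,(I_0(\lambda)-1+6\lambda\eta+o(1))$. Summing over $\phi$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:tau}
With high probability, $\tau<T$, $|z(\tau)|=\delta$ and $W(\tau)\le\eta$. Moreover, for each $x$,
\begin{equation}\label{eq:past}
\mathbb P\Big(\cG,\ \int_0^\tau|h_x|\,dt>\sqrt\eta\,\ell\Big)\le n^{-\eta/3}.
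\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:fields} with $\lambda=1$, where the exponent is below $0.267$, on a time grid of mesh $1/\ell$. Since $|\dot h_x|\le9$, Markov's inequality shows that with high probability $\av{e^{\ell|h|}}<n^{0.268}$ on $[0,\tau]$. In particular, \eqref{eq:incoherent} holds at time zero. By Proposition~\ref{prop:escape}, with high probability $\tau<T$ and $W(\tau)<\eta$. One of the inequalities in \eqref{eq:incoherent} is an equality at time $\tau$, and it can only be the first.

Now take $\lambda=\sqrt\eta$, where the exponent is below $\eta/2$. Jensen's inequality gives
\[
\exp\Big(\frac{\lambda\ell}T\int_0^\tau|h_x|\,dt\Big)\le\frac1T\int_0^T\exp\big(\lambda\ell|h_x|\one_{t\le\tau}\big)\,dt .
\]
On $\cG$, the right side has expectation at most $1+n^{\eta/2}$. On the event in \eqref{eq:past}, the left side exceeds $n^{\eta/1.01}$. Markov's inequality gives \eqref{eq:past}.
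\end{proof}

The same decoupling shows that no vertex has many in-neighbors far from the main cluster.

\begin{lemma}\label{lem:count}
There is a constant $C$ with the following property. Let $n^{-0.03}\le s\le1/2$ and $k>0$ satisfy $(Cds/k)^k\le n^{-2}$. Then with high probability, at every time $t\le t_*$ with $U(t)\le s$, every vertex has at most $k$ in-neighbors in $\cC_\beta$.
\end{lemma}
\begin{proof}
For a vertex $x$ and a time $t'$ in a grid of mesh $n^{-0.03}$ in $[0,2\ell]$, define at time $t'$
\[
S^x=\big\{y:\ |\sigma^1_y-\av{\sigma^1}|+D^x_y\ge\beta/4\big\}.
\]
This set is independent of row $x$. Suppose that $\cG$ holds, $t\le t_*$, $U(t)\le s$, and $t'$ is the last grid time not exceeding $t$. Lemma~\ref{lem:influence} gives $\cC_\beta(t)\subseteq S^x$. It also shows that the function defining $S^x$ has mean square $O(s)$, so $|S^x|\le C'sn$ for a constant $C'$.

Given a set of this size, $x$ has more than $k$ in-neighbors in it with probability at most $(eC'ds/k)^k$. Take $C=eC'$ and a union bound over the $O(n^{1.03}\ell)$ pairs $(x,t')$.
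\end{proof}

\subsection{From a small order parameter to an ordered state}

Let $s_0=(\delta\eta)^{-2}$ and $I=[\tau+s_0,\ \tau+3\gamma\ell]$. This interval ends no later than $t_*$.

\begin{lemma}\label{lem:growth}
With high probability, $U\le C\gamma$ and the state is aligned throughout $I$.
\end{lemma}
\begin{proof}
Assume $\cG$ and the first conclusion of Proposition~\ref{prop:tau}. Let $\tilde\sigma$ start from $\sigma(\tau)$ and follow \eqref{eq:motion} with every field replaced by $\tilde z=\av{\tilde\sigma}=|\tilde z|e^{i\tilde\psi}$. Then $\frac d{dt}\|\sigma-\tilde\sigma\|_2\le2\|\sigma-\tilde\sigma\|_2+\alpha$, so the two solutions stay $o(1)$ apart for time $s_0$.

We have $\frac d{dt}|\tilde z|^2=2|\tilde z|^2\av{\sin^2(\tilde\theta-\tilde\psi)}$. Hence $|\tilde z|$ is nondecreasing, and within time $s_0$ there is a moment at which $\av{\sin^2(\tilde\theta-\tilde\psi)}\le\eta^2$. At that moment, all but a fraction $2\eta$ of the phases lie in the two arcs of radius $\sqrt\eta$ about $\tilde\psi$ and $\tilde\psi+\pi$.

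All the $\tilde\sigma_x$ solve the same Riccati equation, so they have been moved by one M\"obius automorphism of the disc. This map sends the uniform distribution to one with relative density $(1-|a|^2)/|e^{i\theta}-a|^2$, for some $|a|<1$. On one of the two arcs $\Re(\bar ae^{i\theta})\le|a|\sqrt\eta$, so the density there is at most $2$. The preimage of that arc is therefore an arc of length $O(\sqrt\eta)$. Since $W(\tau)\le\eta$, it held a fraction $O(\sqrt\eta)$ of the phases at time $\tau$.

Thus $|\tilde z|\ge1-O(\sqrt\eta)$ from that moment on, and $U(\tau+s_0)\le C\sqrt\eta$. Since $\dot U\le C_*^2/(2\ell)$, we get $U\le C\gamma$ on $I$.

For small $\eta$, Lemma~\ref{lem:count} applies with $s=C\gamma$ and $k=\beta c_0d$. It gives $|h_x-\rho_xe^{i\psi}|\le\beta\rho_x+2\beta c_0\le3\beta\rho_x$ on $I$. Also $9\sqrt U\le\beta c_0$ for small $\eta$.
\end{proof}

To stay antipodal for a long time, an oscillator must have had a finely tuned initial phase. The next lemma makes this quantitative.

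\begin{lemma}\label{lem:antipodal}
With high probability, at most $n^{1-\eta/4}$ vertices are antipodal throughout $[\tau+s_0,\tau+\gamma\ell]$.
\end{lemma}
\begin{proof}
Put $L=\gamma\ell/2$. For a vertex $x$ and an integer $0\le j\le2\ell$, let $\mathcal P_{x,j}$ be the event that
\begin{enumerate}
\item[(a)] $\int_0^j|h_x|\,dt\le2\sqrt\eta\,\ell$;
\item[(b)] $\sum_yP_{xy}D^x_y(j+L)\le n^{-0.02}$;
\item[(c)] throughout $[j,j+L]$, we have $|h_x|\ge c_0/2$ and the angle between $\sigma_x$ and $-h_x$ is at most $\pi/4$.
\end{enumerate}
Condition on everything except $\theta_x(0)$, and take two values of $\theta_x(0)$ for which $\mathcal P_{x,j}$ holds. By (b), the two fields at $x$ differ by at most $n^{-0.02}$ up to time $j+L$. Let $r(t)$ be the angle between the two phases of $x$. At all these times $\dot r\ge-|h_x|r-n^{-0.02}$, so (a) gives
\[
r(j)\ge n^{-2\sqrt\eta}\,r(0)-jn^{-0.02}.
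\]
On $[j,j+L]$, both phases are within $\pi/3$ of the direction of $-h_x$. In that arc, $\theta\mapsto\Im(h_xe^{-i\theta})$ has derivative at least $c_0/4$. Hence $\dot r\ge c_0r/4-n^{-0.02}$, and
\[
r(j)\le\pi n^{-c_0\gamma/8}+4n^{-0.02}/c_0 .
\]
Since $\gamma=\eta^{1/4}$, for small $\eta$ these bounds give $r(0)\le n^{-\sqrt\eta}$. Therefore $\mathbb P(\mathcal P_{x,j})\le n^{-\sqrt\eta}$.

Now assume $\cG$ and the conclusion of Lemma~\ref{lem:growth}. Let $x$ be antipodal throughout the stated interval, and let $j=\lceil\tau+s_0\rceil$. Then (c) holds. Condition (a) holds outside the event in \eqref{eq:past}. By Lemma~\ref{lem:influence}, $\av{D^x(j+L)}\le n^{-0.03}$. For each fixed $j$, the probability that this bound holds while (b) fails is at most $n^{-0.01}$, by Markov's inequality in row $x$.

Summing over $j$, the expected number of such vertices is at most
\[
n\big(n^{-\eta/3}+(2\ell+1)(n^{-0.01}+n^{-\sqrt\eta})\big)=o(n^{1-\eta/4}).\qedhere
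\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The following statements hold with high probability. Let $S$ be the set counted in Lemma~\ref{lem:antipodal}. By Lemmas~\ref{lem:growth} and~\ref{lem:aligned}, every $x\notin S$ has $|u_x|\le6\beta$ on $[\tau+2\gamma\ell,\tau+3\gamma\ell]$. Lemma~\ref{lem:l2} then gives
\[
U(\tau+3\gamma\ell)\le n^{-c_0\gamma/5}+70n^{-\eta/4}/c_0\le n^{-\eta/5}.
\]
Put $c=\eta/5$ and $K_1=3/c$. Lemma~\ref{lem:count} applies with $s=n^{-c}$ and $k=K_1d/\ell\ge K_1$. So the state at time $\tau+3\gamma\ell\le1.02\ell$ is ordered.

By Theorem~\ref{thm:amp}, $U\le n^{-c/2}$ from then on, and the trajectory synchronizes except on an event of probability zero. Since $|z|\ge1-U$, returning to the original time scale proves (i), with exponent $c/2$.

(ii) The in-degrees are independent, and each is zero with probability $(1-p)^{n-1}\ge n^{-1+\eps-o(1)}$. So with high probability two vertices have no in-neighbors. Their phases never move, and almost surely they differ.
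\end{proof}

\section{Discussion and open questions}

Theorem~\ref{thm:main} shows that making the edges of a random network one-way does not move the threshold for synchronization from random phases. The main remaining question is whether $\vec G(n,p)$ synchronizes from \emph{almost every} initial state. Our proof gives this for trajectories that reach an ordered state, but it does not exclude attractors with very small basins elsewhere.

The assumption $\eps>0$ is used only to keep all in-degrees comparable to $d$. It is natural to expect a hitting time version, as in~\cite{JMS}. Random directed graphs of large constant degree seem harder. There a positive fraction of the vertices feel strong fields, and Lemma~\ref{lem:norm} no longer controls them for a time of order $\log n$.

Finally, we used the independence of the rows of $A$. It would be interesting to know whether expansion alone forces synchronization from random phases, and in particular whether random tournaments synchronize.

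\end{document}
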